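\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}
{\begin{trivlist}\item[]{{\sc Proof.}}}{\hfill{$\square$}\end{trivlist}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A short proof that linear codes for $b$-symbol read channels attain the Griesmer bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
\textbf{Abstract} Kurz proved that, for fixed field size and dimension, the shortest linear codes in the
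$b$-symbol metric meet a Griesmer type bound as soon as the minimum distance is large enough. We give a short,
self-contained proof. A single formula yields a multiset of subspaces with the required parameters if negative
multiplicities are permitted, and a splicing argument turns every multiset with large multiplicities into a
generator matrix. We need neither an existence theorem for additive codes nor Singer cycles, and we obtain an
explicit threshold for the minimum distance.

\section{Introduction}
A read head for densely stored data may return several neighboring symbols at once. This led Cassuto and Blaum to
the symbol-pair metric \cite{cassuto}, whose extension to $b$ consecutive symbols is treated in \cite{yaakobi}. In
the Hamming metric, which is the case $b=1$, the length of a linear code obeys the Griesmer bound \cite{griesmer},
and the construction of Solomon and Stiffler \cite{solomon} meets this bound for all large minimum distances. A
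version of the bound for arbitrary $b$ is due to Luo et al.\ \cite{luo}, and Kurz \cite[Theorem 3.16]{kurz_symbol}
showed that it is also met for all large minimum distances. His proof, the only one we are aware of, starts from the
corresponding theorem for additive codes \cite[Theorem 4]{kurz_additive}, which supplies a suitable multiset of
$b$-dimensional subspaces. These are then connected by chains built from Singer cycles, and a reduction to faithful
codes is used to combine the resulting codes.

We keep the plan of first choosing subspaces and then ordering them, but carry out both steps directly. For the
first step we apply the Solomon--Stiffler construction modulo a fixed $(b-1)$-dimensional subspace and add one
correction term. For the second step we observe that every $b$-dimensional subspace carries cyclic sequences of
lengths $b$ and $b+1$. Since these lengths are coprime, all large multiplicities can be realized exactly, and no
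connecting chains have to be accounted for. The only result used without proof is the classical Griesmer bound.

Several of the tools have precedents. Solving a problem with signed multiplicities and then adding copies of the
complete structure is a method from design theory \cite{graver,wilson}, and signed multisets of points are used in
\cite{kurz_additive}. The two families of subspaces in our correction term also occur together in constructions of
divisible additive codes \cite{kurz_divisible}. Splicing is the usual cycle joining for de Bruijn sequences and
universal cycles, cf.\ \cite{chung} and \cite[Lemma 3.3]{kurz_symbol}. Universal cycles of subspaces, see e.g.\
\cite{jackson,chi}, solve the more delicate ordering problem in which all multiplicities equal one.

Section~\ref{sec_preliminaries} fixes the notation and recalls the lower bound. Section~\ref{sec_construction}
contains the two steps, followed by the main result, Theorem~\ref{thm_main}. Some final comments are made in
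Section~\ref{sec_conclusion}.

\section{Preliminaries}
\label{sec_preliminaries}
Throughout, we fix a prime power $q$ and integers $k\ge b\ge 1$; see Remark~\ref{remark_small_k} for $k<b$. We put
$V:=\F_q^k$, $t:=k-b$, and $[i]_q:=\tfrac{q^i-1}{q-1}$. An \emph{$i$-space} is a subspace of $V$ of dimension $i$,
and a \emph{hyperplane} is a $(k-1)$-space.

The \emph{$b$-weight} of $c\in\F_q^n$ is the number of $i\in\Z/n\Z$ with $(c_i,\dots,c_{i+b-1})\neq 0$. An
\emph{$[n,k,d]_q^b$ code} is a $k$-dimensional subspace of $\F_q^n$ in which the smallest $b$-weight of a non-zero
element is $d$. The least $n$ for which there is such a code is denoted by $n_q^b(k,d)$. The Griesmer bound
\cite{griesmer,solomon} says that every $[n,k,d]_q^1$ code satisfies
$n\ge g_q(k,d):=\sum_{i=0}^{k-1}\lceil d/q^i\rceil$. We abbreviate
$$
  \gamma(d):=\left\lceil\frac{g_q\!\left(k,q^{b-1}d\right)}{[b]_q}\right\rceil.
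$$

\begin{Lemma}{\rm(\cite[Theorem 1]{luo})}
  \label{lemma_lower}
  Every $[n,k,d]_q^b$ code satisfies $n\ge\gamma(d)$.
\end{Lemma}
\begin{Proof}
  Encode each of the $n$ tuples $(c_i,\dots,c_{i+b-1})$ of a codeword with the $b$-dimensional simplex code, which
  has length $[b]_q$ and constant non-zero Hamming weight $q^{b-1}$. This gives an $[n[b]_q,k,q^{b-1}d]_q^1$ code,
  to which the Griesmer bound applies.
\end{Proof}

The first $b$ summands of $g_q(k,q^{b-1}d)$ add up to $d[b]_q$, so that
\begin{equation}
  \label{eq_gamma}
  \gamma(d)=d+s(d),\qquad\text{where}\qquad
  s(d):=\left\lceil\frac{1}{[b]_q}\sum_{j=1}^{t}\left\lceil\frac{d}{q^j}\right\rceil\right\rceil.
\end{equation}
Increasing $d$ by $q^t[b]_q$ increases the sum by $[t]_q[b]_q$. As $q^t[b]_q+[t]_q=[k]_q$, we get
\begin{equation}
  \label{eq_period}
  \gamma\!\left(d+q^t[b]_q\right)=\gamma(d)+[k]_q.
\end{equation}
Both identities also appear in \cite[Section 2]{kurz_symbol}.

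\begin{Definition}
  Let $\cG$ be the set of all $b$-spaces. A \emph{signed multiset} is a map $\cS\colon\cG\to\Z$, whose values are
  called \emph{multiplicities}. Its \emph{cardinality} and its \emph{weight} at a hyperplane $H$ are
  $$
    \#\cS:=\sum_{S\in\cG}\cS(S)\qquad\text{and}\qquad w_H(\cS):=\sum_{S\in\cG,\;S\not\le H}\cS(S).
  $$
  The least of the numbers $w_H(\cS)$ is the \emph{minimum weight} of $\cS$.
\end{Definition}
Cardinality and weights are linear in $\cS$. We identify subsets of $\cG$ with their characteristic functions.

A \emph{word} is a cyclic sequence $y=(y_0,\dots,y_{n-1})$ of $n\ge b$ vectors of $V$. Its \emph{windows} are the
$n$ tuples $(y_i,\dots,y_{i+b-1})$ with $i\in\Z/n\Z$. We say that $y$ \emph{realizes} $\cS$ if all windows are
linearly independent and each $S\in\cG$ is spanned by exactly $\cS(S)$ of them. In this case $n=\#\cS$, and for a
non-zero linear form $f$ on $V$ the vector $(f(y_0),\dots,f(y_{n-1}))$ has $b$-weight $w_{\ker f}(\cS)$. So, if
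$\cS$ has minimum weight $d>0$, then the matrix with columns $y_0,\dots,y_{n-1}$ has rank $k$ and generates an
$[n,k,d]_q^b$ code.

\section{Codes attaining the Griesmer bound}
\label{sec_construction}
With negative multiplicities the bound can be attained for every minimum distance.

\begin{Lemma}
  \label{lemma_signed}
  For every integer $d\ge 1$ there is a signed multiset $\cS_d$ with cardinality $\gamma(d)$ and minimum weight $d$.
\end{Lemma}
\begin{Proof}
  If $t=0$, take $d$ copies of $V$. Now let $t\ge 1$ and fix subspaces
  $$
    B=U_{-1}<U_0<U_1<\dots<U_t=V\qquad\text{with}\qquad\dim U_j=b+j.
  $$
  The \emph{level} of a hyperplane $H$ is the least $\ell\ge -1$ with $U_\ell\not\le H$. Let $\cP_j$ be the set of
  $b$-spaces $S$ with $B\le S\le U_j$, so that $\cP_{-1}$ is empty, and let $\cR$ be the set of all $b$-spaces in
  $U_1$. Put
  $$
    \cE_j:=\cP_j-q\,\cP_{j-1}\quad(0\le j\le t)\qquad\text{and}\qquad\cT:=\cR-[b]_q\,\cP_1.
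  $$
  The cardinalities and the weights at a hyperplane $H$ of level $\ell$ are as follows.
  \begin{center}
    \renewcommand{\arraystretch}{1.2}
    \begin{tabular}{cccl}
      \hline
      & $\#$ & $w_H$ for $\ell=-1$ & $w_H$ for $\ell\ge 0$\\
      \hline
      $\cP_j$ & $[j+1]_q$ & $[j+1]_q$ & $q^j$ if $\ell\le j$, else $0$\\
      $\cR$ & $q[b]_q+1$ & $q[b]_q$ & $q[b]_q$ if $\ell\le 1$, else $0$\\
      \hline
      $\cE_j$ & $1$ & $1$ & $q^j$ if $\ell=j$, else $0$\\
      $\cT$ & $1-[b]_q$ & $-[b]_q$ & $0$\\
      \hline
    \end{tabular}
  \end{center}
  Indeed, the elements of $\cP_j$ are the one-dimensional subspaces of $U_j/B$. If $\ell=-1$, none of them lies in
  $H$. If $\ell\ge 0$, then $H/B$ is a hyperplane of $V/B$, which contains all of them for $\ell>j$ and misses
  $[j+1]_q-[j]_q=q^j$ of them for $\ell\le j$. Of the $[b+1]_q=q[b]_q+1$ elements of $\cR$, all lie in $H$ if
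  $\ell>1$, and only $H\cap U_1$ does if $\ell\le 1$. The last two rows follow from the first two by linearity.

  Let $s:=s(d)$. By (\ref{eq_gamma}) there are integers $c_j\ge d/q^j$, for $1\le j\le t$, with
  $c_1+\dots+c_t=s[b]_q$. Set $c_0:=d$ and
  \begin{equation}
    \label{eq_formula}
    \cS_d:=\sum_{j=0}^{t}c_j\,\cE_j+s\,\cT.
  \end{equation}
  By the table, $\#\cS_d=d+s[b]_q+s(1-[b]_q)=d+s=\gamma(d)$. The weight is $d+s[b]_q-s[b]_q=d$ at level $-1$, and
  it is $q^\ell c_\ell\ge d$ at level $\ell\ge 0$. Hyperplanes of level $0$ exist and have weight exactly $d$.
\end{Proof}

The sum $\sum_j c_j\cE_j$ is a signed form of the Solomon--Stiffler construction in $V/B$. The term $s\cT$ removes
its surplus weight at the hyperplanes not containing $B$ and leaves all other weights unchanged.

\begin{Example}
  For $q=b=2$, $k=4$, and $d=4$ we have $s=1$ and $(c_0,c_1,c_2)=(4,2,1)$, so that $\cS_4=\cP_2+\cR-3\cP_1$. In
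  projective terms, we take the seven lines through the point $B$ and the seven lines in the plane $U_1$, and
  subtract three times the three lines common to both sets. The cardinality is $5=\gamma(4)$ and every weight is $4$.
\end{Example}

Next we show that large multiplicities are all that is needed to order a multiset.

\begin{Lemma}
  \label{lemma_order}
  There is a constant $\mu=\mu(q,k,b)$ such that every $\cS$ with all multiplicities at least $\mu$ is realized by
  a word.
\end{Lemma}
\begin{Proof}
  Let $u=(u_1,\dots,u_b)$ be a window of a word $y$, and let $z$ be a word starting with $u$. To \emph{splice in}
  $z$ means to rotate $y$ so that it starts with $u$ and to form the concatenation $yz$. Since both words have the
  same first $b$ entries, the windows of $yz$ are those of $y$ together with those of $z$. For a linearly
  independent window $u$ with span $U$ we use three choices of $z$:
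  \begin{itemize}
    \item[(a)] $z=(u_1,\dots,u_b)$ adds $b$ windows, each a basis of $U$.
    \item[(b)] $z=(u_1,\dots,u_b,u_1+\dots+u_b)$ adds $b+1$ windows, each a basis of $U$.
    \item[(c)] $z=(u_1,\dots,u_b,v)$ with $v\notin U$ adds $b+1$ linearly independent windows.
  \end{itemize}
  In (b) and (c), the new windows arise by omitting one entry of $z$ in all possible ways.

  Start with a word consisting of $b$ linearly independent vectors, and let $S$ be any $b$-space. If a window $u$
  does not span $S$, then some entry $u_i$ lies outside $S$ and some $v\in S$ lies outside the span of $u$. Apply
  (c) with this $v$. The new window that omits $u_i$ has one more entry in $S$ than $u$ has. So, after at most $b$
  such steps, some window spans $S$. No window is ever lost, and treating all $S$ in turn gives a word that
  realizes some $\cS^\ast$ with all multiplicities positive.

  Put $\mu:=b(b-1)+\max_S\cS^\ast(S)$. Every integer $m\ge b(b-1)$ is a sum of terms $b$ and $b+1$, since
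  $m=ab+\rho$ with $0\le\rho\le b-1\le a$ gives $m=(a-\rho)b+\rho(b+1)$. Hence, for each $S$, applying (a) and (b)
  at a window spanning $S$ raises its multiplicity from $\cS^\ast(S)$ to $\cS(S)$ and changes no other multiplicity.
\end{Proof}

It remains to make the multiplicities large, which we do by adding copies of $\cG$.

\begin{Theorem}
  \label{thm_main}
  For every prime power $q$, all integers $k\ge b\ge 1$, and all sufficiently large $d$ we have
  $$
    n_q^b(k,d)=\left\lceil\frac{g_q\!\left(k,q^{b-1}d\right)}{[b]_q}\right\rceil.
  $$
\end{Theorem}
\begin{Proof}
  Let $N:=\#\cG$ and $\Delta:=Nq^t[b]_q$. Every $b$-space lies outside exactly $[k]_q-[t]_q=q^t[b]_q$ of the
  $[k]_q$ hyperplanes, and by symmetry $w_H(\cG)$ does not depend on $H$. Double counting gives
  $[k]_q\,w_H(\cG)=\Delta$ for all $H$.

  Write $d=r+\lambda\Delta$ with integers $1\le r\le\Delta$ and $\lambda\ge 0$, and put
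  $$
    \cS:=\cS_r+\lambda[k]_q\,\cG.
  $$
  By Lemma~\ref{lemma_signed} and (\ref{eq_period}), $\cS$ has minimum weight $r+\lambda\Delta=d$ and cardinality
  $\gamma(r)+\lambda N[k]_q=\gamma(d)$. As only finitely many $\cS_r$ occur, all multiplicities of $\cS$ are at
  least $\mu$ once $d$ is large enough. Then Lemma~\ref{lemma_order} gives a word realizing $\cS$, and hence a
  $[\gamma(d),k,d]_q^b$ code. By Lemma~\ref{lemma_lower} there is no shorter one.
\end{Proof}

\begin{Remark}
  \label{remark_threshold}
  The proof works for all $d>4N^2q^{k-b}[b]_q$, i.e., for $\lambda\ge 4N$. To see this, note that the multiplicities
  of $\cE_0$, $\cE_j$, and $\cT$ are at least $0$, $1-q$, and $-[b]_q$, respectively, and that
  $s(r)\le s(\Delta)=N[t]_q$. By (\ref{eq_formula}), the multiplicities of $\cS_r$ are therefore at least
  $-qN[t]_q[b]_q\ge-2N(q^t-1)[b]_q\ge -2N[k]_q$. The construction of $\cS^\ast$ takes at most $b(N-1)$ steps of
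  type (c), and each of them adds windows with distinct spans. Thus $\mu\le b(b-1)+bN\le b^2N\le 2N[k]_q$, where we
  used $[k]_q\ge 1+2+\dots+b$.
\end{Remark}

\begin{Remark}
  \label{remark_small_k}
  The assumption $k\ge b$ is implicit in \cite[Theorem 3.16]{kurz_symbol} and cannot be dropped. For $k<b$ we have
  $g_q(k,q^{b-1}d)\le d([b]_q-1)$, so that $\gamma(d)<d$ for $d\ge[b]_q$, whereas every code has $n\ge d$. In this
  range $n_q^b(k,d)=d$ for all large $d$: Theorem~\ref{thm_main} provides a $[d,k,d]_q^k$ code, and this is also a
  $[d,k,d]_q^b$ code.
\end{Remark}

\section{Conclusion}
\label{sec_conclusion}
Theorem~\ref{thm_main} rests on Formula~(\ref{eq_formula}) and on the splicing argument of
Lemma~\ref{lemma_order}. If the ordering step is left out, the same proof gives a multiset of $\gamma(d)$
$b$-spaces with minimum weight $d$ for all large $d$. This is the result on additive codes that
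\cite{kurz_symbol} takes from \cite{kurz_additive}. We have not tried to optimize the threshold in
Remark~\ref{remark_threshold}, and it is far from sharp: for $q=b=2$ and $k=5$ the bound is attained for all
$d\ge 9$, see \cite[Section 4]{kurz_symbol}.

\begin{thebibliography}{99}
\bibitem{cassuto} Y.~Cassuto and M.~Blaum. Codes for symbol-pair read channels.
  \emph{IEEE Trans. Inform. Theory} 57 (2011), 8011--8020.
\bibitem{chi} C.-Y.~Chi, M.-H.~Kang, and Y.-H.~Hsieh. Algebraic constructions of universal cycles on
  Grassmannians $G_q(2,n)$. arXiv:2510.13717, 2025.
\bibitem{chung} F.~Chung, P.~Diaconis, and R.~Graham. Universal cycles for combinatorial structures.
  \emph{Discrete Math.} 110 (1992), 43--59.
\bibitem{graver} J.~E.~Graver and W.~B.~Jurkat. The module structure of integral designs.
  \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.
\bibitem{griesmer} J.~H.~Griesmer. A bound for error-correcting codes.
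  \emph{IBM J. Res. Develop.} 4 (1960), 532--542.
\bibitem{jackson} B.~Jackson, J.~Buhler, and R.~Mayer. A recursive construction for universal cycles of
  2-subspaces. \emph{Discrete Math.} 309 (2009).
\bibitem{kurz_additive} S.~Kurz. Additive codes attaining the Griesmer bound. arXiv:2412.14615, 2024.
\bibitem{kurz_symbol} S.~Kurz. Linear codes for $b$-symbol read channels attaining the Griesmer bound.
  arXiv:2507.07728, 2025.
\bibitem{kurz_divisible} S.~Kurz. Divisible additive codes. arXiv:2611.41770, 2026.
\bibitem{luo} G.~Luo, M.~F.~Ezerman, C.~G\"uneri, S.~Ling, and F.~\"Ozbudak. Griesmer bound and constructions of
  linear codes in $b$-symbol metric. \emph{IEEE Trans. Inform. Theory} 70 (2024); arXiv:2401.04941.
\bibitem{solomon} G.~Solomon and J.~J.~Stiffler. Algebraically punctured cyclic codes.
  \emph{Inform. and Control} 8 (1965), 170--179.
\bibitem{wilson} R.~M.~Wilson. The necessary conditions for $t$-designs are sufficient for something.
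  \emph{Utilitas Math.} 4 (1973), 207--215.
\bibitem{yaakobi} E.~Yaakobi, J.~Bruck, and P.~H.~Siegel. Constructions and decoding of cyclic codes over
  $b$-symbol read channels. \emph{IEEE Trans. Inform. Theory} 62 (2016), 1541--1551.
\end{thebibliography}

\end{document}
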